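\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\sm}{\mathbb{S}\!\!\!/\,}
\newcommand{\D}{D\!\!\!\!/\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\wS}{\widetilde{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\renewcommand{\qedsymbol}{q.e.d.}

\begin{document}

\title[A Linear Proof of a Liu-Yau type Inequality]
{A Linear Proof of a Liu-Yau type Inequality for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
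Let $\Sigma$ be an outer untrapped surface, with mean curvature vector $\cH$,
bounding a compact domain $\Omega$ in an initial data set $(M^3,g,K)$. Hijazi,
Montiel and Raulot used the Jang equation to show that
\[
\int_\Sigma\frac{1}{|\cH|}|\D\varphi|^2\,d\Sigma\ \geq\
\frac14\int_\Sigma|\cH|\,|\varphi|^2\,d\Sigma
\]
for every spinor field $\varphi$ on $\Sigma$, and that equality forces
$(\Omega,g,K)$ to be locally a slice of the Minkowski spacetime. We prove both
statements, and the Liu-Yau type inequality which follows from them, by a linear
argument. Neither the Jang equation nor a regularization of it is used, and
apparent horizons play no role.
\end{abstract}

\maketitle


\section{Introduction}


Consider a spacelike hypersurface $M^3$ of a time-oriented spacetime, with
induced metric $g$ and second fundamental form $K$. By the Einstein equations,
the energy and momentum densities along $M$ are
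\[
\mu=\frac12\big(R-|K|^2+(\tr K)^2\big),\qquad J=\dv K-d\tr K,
\]
where $R$ is the scalar curvature of $g$. We call $(M^3,g,K)$ an {\it initial
data set} when the dominant energy condition $\mu\geq|J|$ holds.

Throughout, $\Omega\subset M$ is a compact, connected, oriented domain with a
fixed spin structure. Its boundary $\Sigma$ is smooth and non-empty, and may
have several components, of any genus. Let $N$ be the inner unit normal and $H$
the mean curvature of $\Sigma$ in $\Omega$, positive for a Euclidean ball. The
surface $\Sigma$ is {\it outer untrapped} if $H>|\tr_\Sigma K|$. Its mean
curvature vector $\cH$ in the spacetime is then spacelike, of length
\[
h:=|\cH|=\sqrt{H^2-(\tr_\Sigma K)^2}>0.
\]
We write $\sm\Sigma$ and $\D$ for the extrinsic spinor bundle and Dirac operator
of $\Sigma$ (see Section \ref{prelim}).

The purpose of this paper is to give a simple proof of the main theorem of
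Hijazi, Montiel and Raulot \cite{HMR1}, in the following form.

\begin{theorem}\label{main}
Suppose that the boundary $\Sigma$ of a compact domain $\Omega$ in an initial
data set $(M^3,g,K)$ is outer untrapped. Then every
$\varphi\in\Gamma(\sm\Sigma)$ satisfies
\begin{equation}\label{main-ineq}
\int_\Sigma\Big(\frac{1}{|\cH|}|\D\varphi|^2-\frac{|\cH|}{4}|\varphi|^2\Big)
\,d\Sigma\geq0.
\end{equation}
If equality holds for some $\varphi\neq0$, then $\Sigma$ is connected and
$(\Omega,g)$ admits local isometric immersions into $\R^{3,1}$ with second
fundamental form $K$.
\end{theorem}

The Liu-Yau type inequality of \cite{HMR1} is a consequence.

\begin{theorem}\label{liu-yau}
In the situation of Theorem \ref{main}, let $H_0$ be the mean curvature of an
isometric immersion of $\Sigma$ into $\R^3$ which is isospin, that is, which
induces on $\Sigma$ the same spin structure as $\Omega$ does. Then
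\begin{equation}\label{ly-ineq}
\int_\Sigma|\cH|\,d\Sigma\leq\int_\Sigma\frac{H_0^2}{|\cH|}\,d\Sigma.
\end{equation}
In the case of equality, the rigidity conclusions of Theorem \ref{main} hold,
and $H_0=|\cH|$ for the appropriate choice of unit normal in $\R^3$.
\end{theorem}

\begin{remark}
{\rm These are Theorems 1 and 2 of \cite{HMR1}, without the hypothesis made
there that $\Omega$ contains no apparent horizon. That this hypothesis can be
dropped is already known (see below); what is new here is the proof. It uses
$\dim\Sigma=2$, and does not address the separate theorem of \cite{HMR1} on
submanifolds of $\R^{n+1,1}$.}
\end{remark}

For surfaces of positive Gauss curvature, (\ref{ly-ineq}) follows from the
inequality $\int_\Sigma|\cH|\leq\int_\Sigma H_0$ of Liu and Yau \cite{LY}. Their
work, Raulot's eigenvalue estimate \cite{R1} and the proof in \cite{HMR1} all
begin by solving the Jang equation. They therefore rest on the existence theory
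for this quasilinear equation and on the Schoen-Yau identity for the scalar
curvature of its graphs \cite{SY,Y}. Raulot \cite{R2} has since allowed horizons
in dimensions three to seven, by means of complete Jang graphs. Chow
\cite[Theorem 1.3]{C3}, building on \cite{C2}, has proved (\ref{main-ineq}) for
complete spin fillings of a connected boundary in all dimensions, with a global
rigidity statement. His proof avoids the analysis of blow-up. It still needs the
solvability of a sequence of regularized Jang equations and the Schoen-Yau
identity and, for rigidity, uniform estimates on a collar, a passage to the limit
and an extension theorem for parallel spinors.

None of these tools appears below. We apply Witten's identity \cite{Wi} to
$(\Omega,g,K)$ itself. The difficulty with this approach is that the boundary
term contains, in place of $\D$, the operator $\D+c(\alpha)$, where $c$ is
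Clifford multiplication and $\alpha$ is a connection form of the normal bundle of
$\Sigma$, over which we have no control. Our observation is that {\it on a
surface, $\alpha$ can be removed}. Indeed $\alpha=\beta-*\vartheta$, where
$\beta$ and $\vartheta$ are closed forms on $\Omega$. The term $*\vartheta$ is
cancelled by twisting the two Weyl spinors with opposite flat line bundles. The
term $\beta$ disappears when an eigenspinor is multiplied by $e^{-b}$, where
$db=\beta$. For spheres this is the whole proof. In higher genus $b$ may be
multivalued, and the multiplication is justified on a cyclic cover by the
homotopy invariance of the Fredholm index.

Several ingredients are borrowed. The connections of Section \ref{reilly-sec} are
those of Sen and Witten \cite{Se,Wi}, and the boundary form of Witten's identity,
with its boundary condition, goes back to \cite{GHHP}. It was used on untrapped
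surfaces in \cite{An} and \cite{HMR2}. Prescribing one chiral half of a harmonic
spinor and completing a square is the method of Hijazi and Montiel \cite{HM}.
Chow \cite{C1} also works directly on the initial data, with a boundary condition
defined by a map to the sphere; this gives bounds by the hyperspherical radius
rather than (\ref{main-ineq}). Our way of excluding imaginary eigenvalues imitates
the inertia theorem for matrices \cite{OS}, and the analysis on the cover is an
elementary instance of Taubes' theory of periodic ends \cite{Ta,MRS}.


\section{The Dirac-Witten setting}


\subsection{Spinors on the Domain and on its Boundary}\label{prelim}

We refer to \cite{LM,HM} for the basic facts in this subsection. The spinor
bundle $\bS\Omega$ has complex rank two. It carries a Hermitian product
$\la\,,\,\ra$, linear in the first variable, a metric connection $\nabla$ and a
Dirac operator $D=\sum_je_j\cdot\nabla_{e_j}$. Clifford multiplication by a real
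vector is skew-Hermitian and trace-free, with $X\cdot X\cdot=-|X|^2$. We identify
vectors with one-forms, and omit the Riemannian measures from integrals.

On $\sm\Sigma=\bS\Omega_{|\Sigma}$ put
\[
c(X)=X\cdot N\cdot\quad(X\in T\Sigma),\qquad \eps=iN\cdot,\qquad
P_\pm=\tfrac12(1\pm\eps),
\]
and extend $c$ complex linearly. Then $\eps$ is a Hermitian involution and, for
real $X$, $c(X)$ is skew-Hermitian and anticommutes with $\eps$. If $e_1,e_2$ is
an orthonormal frame of $\Sigma$, the extrinsic Dirac operator is
\begin{equation}\label{extrinsic}
\D=\frac H2-\sum_{j=1}^2N\cdot e_j\cdot\nabla_{e_j}.
\end{equation}
It is elliptic, formally self-adjoint, anticommutes with $\eps$ and satisfies
$\D(f\varphi)=f\D\varphi+c(df)\varphi$. Up to isomorphism, it is the Dirac
operator of the induced metric and spin structure.

The volume element of $\Omega$ acts as a constant $\pm1$. We orient $\Sigma$ by
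requiring $e_1\cdot e_2\cdot N\cdot=-1$, which is the boundary orientation up to
a global sign. Then $e_2\cdot N\cdot=e_1\cdot$, so the Hodge operator of
$\Sigma$, given by $*e_1=e_2$, satisfies
\begin{equation}\label{star}
c(*X)=X\cdot=i\,c(X)\,\eps.
\end{equation}
Finally, Green's formula reads
\begin{equation}\label{green}
\int_\Omega\big(\la D\psi,\psi'\ra-\la\psi,D\psi'\ra\big)
=i\int_\Sigma\la\eps\psi,\psi'\ra.
\end{equation}

\subsection{A Reilly type Inequality for the Dirac-Witten Operators}
\label{reilly-sec}

Let $\cZ$ be the space of smooth closed real one-forms on $\Omega$. We use the
same letter for such a form and for its pull-back to $\Sigma$. For $\eta\in\cZ$,
consider on $\bS\Omega$ the two connections, and their Dirac operators,
\[
\nabla^{\pm,\eta}_X=\nabla_X\pm\frac i2K(X)\cdot{}+i\eta(X),\qquad
D^{\pm,\eta}=D\mp\frac i2\tr K+i\eta\cdot{}.
\]
The operators $D^{+,\eta}$ and $D^{-,\eta}$ are formal adjoints of each other.
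Since $d\eta=0$, the curvatures do not depend on $\eta$. They are
\begin{equation}\label{curv}
F^\pm_{X,Y}=R^{\bS}_{X,Y}-\frac14\big[K(X)\cdot,K(Y)\cdot\big]
\pm\frac i2\big((\nabla_XK)(Y)-(\nabla_YK)(X)\big)\cdot,
\end{equation}
where $R^{\bS}_{X,Y}=\frac14\sum_{j,k}g(R_{X,Y}e_j,e_k)\,e_j\cdot e_k\cdot$ is
the curvature of $\nabla$.

As $\Sigma$ is outer untrapped, we can define a function $r$ and a real one-form
$\alpha$ on $\Sigma$ by
\[
H=h\cosh2r,\qquad\tr_\Sigma K=h\sinh2r,\qquad\alpha=dr+\tfrac12K_N,
\]
where $K_N=K(N,\cdot)_{|T\Sigma}$. Replacing $K$ by $-K$ preserves our hypotheses
and $h$, and changes the signs of $r$ and $\alpha$.

\begin{lemma}\label{reilly}
Let $\psi\in\Gamma(\bS\Omega)$ satisfy $D^{\pm,\eta}\psi=0$, and put
$\xi=e^{\mp r\eps}\psi_{|\Sigma}$. Then
\[
\int_\Omega|\nabla^{\pm,\eta}\psi|^2\leq\int_\Sigma\Big(
2\re\big\la\big(\D+c(\alpha+i\eta)\big)P_\pm\xi,P_\mp\xi\big\ra
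-\frac h2|\xi|^2\Big).
\]
\end{lemma}

\begin{proof}
Write $\wn_j=\nabla^{\pm,\eta}_{e_j}$ and consider the vector field
\[
W=\sum_{j\neq k}\re\la e_j\cdot e_k\cdot\wn_k\psi,\psi\ra\,e_j,
\]
which is independent of the orthonormal frame. We compute its divergence at a
point, in a frame which is parallel and diagonalizes $K$ at that point. The
connection $\nabla+i\eta$ is metric. The remaining part
$\pm\frac i2K(e_j)\cdot$ of $\wn_j$ is Hermitian and anticommutes with
$e_j\cdot e_k\cdot$ for $k\neq j$, so its contributions to the two terms in the
next line cancel. Thus
\begin{align*}
\dv W&=\sum_{j\neq k}\re\Big(\la e_j\cdot e_k\cdot\wn_k\psi,\wn_j\psi\ra
+\la e_j\cdot e_k\cdot\wn_j\wn_k\psi,\psi\ra\Big)\\
&=|\wn\psi|^2-|D^{\pm,\eta}\psi|^2
+\sum_{j<k}\re\la e_j\cdot e_k\cdot F^\pm_{e_j,e_k}\psi,\psi\ra.
\end{align*}
The three terms of (\ref{curv}) give, in order,
\[
\sum_{j<k}e_j\cdot e_k\cdot F^\pm_{e_j,e_k}
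=\frac R4+\frac{(\tr K)^2-|K|^2}{4}\pm\frac i2J\cdot{}
=\frac12(\mu\pm iJ\cdot),
\]
which is non-negative because $\mu\geq|J|$. The divergence theorem now yields
\[
\int_\Omega|\wn\psi|^2\leq\re\int_\Sigma\la\mathcal B\psi,\psi\ra,\qquad
\mathcal B:=-\sum_{j=1}^2N\cdot e_j\cdot\wn_j.
\]
By (\ref{extrinsic}) and (\ref{star}),
\[
\mathcal B=\D+ic(\eta)\pm\tfrac12c(K_N)\eps
-\tfrac12\big(H\mp(\tr_\Sigma K)\eps\big).
\]
We have $H\mp(\tr_\Sigma K)\eps=he^{\mp2r\eps}$. Since $\eps$ anticommutes with
$\D$ and $c(X)$, we also have
\[
e^{\pm r\eps}\,\D\,e^{\pm r\eps}=\D\pm c(dr)\eps,\qquad
e^{\pm r\eps}c(X)e^{\pm r\eps}=c(X).
\]
Therefore $\la\mathcal B\psi,\psi\ra=\la L\xi,\xi\ra-\frac h2|\xi|^2$, with
$L=\D+ic(\eta)\pm c(\alpha)\eps$. The operator $L$ is formally self-adjoint and
anticommutes with $\eps$, so that
\[
\int_\Sigma\la L\xi,\xi\ra=2\re\int_\Sigma\la LP_\pm\xi,P_\mp\xi\ra.
\]
It remains to note that $\pm\eps P_\pm=P_\pm$.
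\end{proof}

\subsection{A Local Boundary-Value Problem}

We use the classical ellipticity of the boundary conditions $P_\pm$ (see
\cite{BB}) in the following form. For any smooth endomorphism field $B$, the
operator $D+B$ is Fredholm from $\{\psi\in H^1:P_\pm\psi_{|\Sigma}=0\}$ to
$L^2$, and solutions with smooth right-hand side are smooth. The orthogonal
complement of its range consists of the smooth solutions of $(D+B^*)\psi=0$ with
$P_\mp\psi_{|\Sigma}=0$.

\begin{lemma}\label{bvp}
For each sign, each $\eta\in\cZ$ and each $\varphi\in\Gamma(\sm\Sigma)$, there is
a smooth solution of $D^{\pm,\eta}\psi=0$ on $\Omega$ with
$P_\pm\psi=P_\pm\varphi$ on $\Sigma$.
\end{lemma}

\begin{proof}
After subtracting an extension of $\varphi$, it suffices to show that the adjoint
problem $D^{\mp,\eta}\psi=0$, $P_\mp\psi_{|\Sigma}=0$ has only the zero solution.
For such a $\psi$, Lemma \ref{reilly} gives
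$\int_\Omega|\nabla^{\mp,\eta}\psi|^2\leq-\frac12\int_\Sigma h|\xi|^2$. So $\psi$
is parallel for $\nabla^{\mp,\eta}$ and vanishes on $\Sigma$, hence everywhere.
\end{proof}

\subsection{An Eigenvalue Estimate for the Twisted Boundary Operators}

Let us say that the data are {\it rigid} if $\Sigma$ is connected and the Gauss
and Codazzi equations of a spacelike hypersurface of $\R^{3,1}$,
\begin{equation}\label{gc}
\begin{gathered}
R_{X,Y}Z=K(X,Z)K(Y)-K(Y,Z)K(X),\\
(\nabla_XK)(Y)=(\nabla_YK)(X),
\end{gathered}
\end{equation}
hold on $\Omega$. Rigid data have the local immersions asserted in Theorem
\ref{main}, by the usual argument. Namely, on $T\Omega\oplus\R T$, with $T$ a
unit timelike vector, (\ref{gc}) says that the metric connection
$\overline\nabla_XY=\nabla_XY+K(X,Y)T$, $\overline\nabla_XT=K(X)$ is flat. In a
local parallel frame the inclusion of $T\Omega$ is an $\R^{3,1}$-valued one-form.
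It is closed because $K$ is symmetric, and a primitive is the required immersion.

\begin{proposition}\label{twisted}
Let $\vartheta,\eta\in\cZ$, $\lambda\in[0,\frac12]$ and $s\in\R$, and assume
that $s=0$ or $\vartheta=0$. If, for one of the two signs, the equation
\begin{equation}\label{eigen}
\big(\D\pm c(\alpha+*\vartheta)+ic(\eta)\big)\varphi=(\lambda h+is)\varphi
\end{equation}
has a non-zero solution, then $\lambda=\frac12$ and the data are rigid.
\end{proposition}

\begin{proof}
Replacing $(K,\vartheta)$ by $(-K,-\vartheta)$, which does not affect (\ref{gc}),
we may assume that the sign is $+$. Lemma \ref{bvp} provides $\psi^+$ and
$\psi^-$ with
\[
D^{\pm,\eta\pm\vartheta}\psi^\pm=0\ \text{ on }\Omega,\qquad
P_\pm\psi^\pm=e^rP_\pm\varphi\ \text{ on }\Sigma.
\]
The spinors $\xi^\pm=e^{\mp r\eps}\psi^\pm_{|\Sigma}$ can then be written as
\[
\xi^+=P_+\varphi+P_-\chi,\qquad\xi^-=P_-\varphi+P_+\chi
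\]
for a unique $\chi\in\Gamma(\sm\Sigma)$. By (\ref{star}),
$\pm ic(\vartheta)P_\pm=c(*\vartheta)P_\pm$. Adding the two inequalities of Lemma
\ref{reilly} and using (\ref{eigen}), we get
\[
\sum_\pm\int_\Omega|\nabla^{\pm,\eta\pm\vartheta}\psi^\pm|^2\leq
\int_\Sigma\Big(2\re\la(\lambda h+is)\varphi,\chi\ra
-\frac h2\big(|\varphi|^2+|\chi|^2\big)\Big).
\]
The term containing $s$ integrates to zero. Indeed, if $s\neq0$ then
$\vartheta=0$, so $\psi^+$ and $\psi^-$ solve adjoint equations and (\ref{green})
gives
\[
0=\int_\Sigma\la\eps\xi^+,\xi^-\ra
=\int_\Sigma\big(\la P_+\varphi,P_+\chi\ra-\la P_-\chi,P_-\varphi\ra\big),
\]
which shows that $\int_\Sigma\la\varphi,\chi\ra$ is real. Completing the square,
we arrive at
\[
\sum_\pm\int_\Omega|\nabla^{\pm,\eta\pm\vartheta}\psi^\pm|^2
+\frac12\int_\Sigma h\Big(|\chi-2\lambda\varphi|^2
+(1-4\lambda^2)|\varphi|^2\Big)\leq0.
\]
Hence $\lambda=\frac12$, $\xi^+=\xi^-=\varphi$, and each $\psi^\pm$ is parallel
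for its connection.

It follows that $w=\la\psi^+,\psi^-\ra$ satisfies $dw=-2iw\vartheta$, so $|w|$ is
constant on $\Omega$. Since $w=|\varphi|^2$ on $\Sigma$, neither $w$ nor
$\varphi$ has a zero. If $\Sigma$ were disconnected, we could replace $\varphi$
by $0$ on one component and obtain a non-zero solution of (\ref{eigen}) with
zeros. So $\Sigma$ is connected.

Finally, fix $X,Y$ at a point and let $F=F^+_{X,Y}$. By (\ref{curv}), $F$ is
trace-free and $F^-_{X,Y}=-F^*$. Thus $F\psi^+=0$ and $F^*\psi^-=0$. So $F$ takes
its values in the line $(\psi^-)^\perp$, which is complementary to
$\mathbb C\psi^+$ because $w\neq0$. On that line $F$ acts by its trace, and
therefore $F=0$. The skew-Hermitian and Hermitian parts of this equation are the
two equations (\ref{gc}).
\end{proof}


\section{Removing the normal connection}


\subsection{One-Forms on the Boundary Surface}

\begin{lemma}\label{hodge}
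There are $\beta,\vartheta\in\cZ$ such that $\alpha+*\vartheta=\beta$ on
$\Sigma$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of pull-backs to $\Sigma$ of elements of $\cZ$. We show that
every real one-form lies in $Z+*Z$. Functions extend to $\Omega$, so $Z$ contains
the exact forms and $*Z$ the coexact ones. By the Hodge theorem, only harmonic
forms remain. Those lying in $Z$ form a space $V$ isomorphic to the image of
$H^1(\Omega,\R)\to H^1(\Sigma,\R)$. By Poincar\'e-Lefschetz duality, this image
has dimension $\frac12\dim H^1(\Sigma,\R)$ (see \cite[Lemma 3.5]{Ha}). Stokes'
theorem gives $\int_\Sigma\eta\wedge\eta'=0$ for $\eta,\eta'\in\cZ$, so $V$ is
orthogonal to $*V$. Hence $V\oplus*V$ is the whole space of harmonic forms.
\end{proof}

\begin{remark}
{\rm Suppose that $\beta=db$ on $\Sigma$, as is the case when $\Sigma$ consists
of spheres. If $\D\varphi=\lambda h\varphi$, then $e^{-b}\varphi$ solves
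(\ref{eigen}) with $\eta=0$ and $s=0$. Proposition \ref{twisted} then gives the
claim of Section \ref{proof-main} at once, and the next subsection is not
needed.}
\end{remark}

\subsection{A Deformation Principle}

Let $\omega$ be a smooth real one-form and $v$ a smooth complex function on
$\Sigma$. We call the pair $(\omega,v)$ {\it regular} if the operators
\[
\D\pm c(\omega)+ic(\eta)-v
\]
are injective on $\Gamma(\sm\Sigma)$ for both signs and all $\eta\in\cZ$. Below,
$\|\cdot\|$ is the $L^2$-norm.

We need two standard facts. On a complete surface, $\D$ is essentially
self-adjoint on compactly supported spinors \cite[Theorem II.5.7]{LM}; we denote
its domain, with the graph norm, by $H^1$. Next, a bounded operator $Q$ between
Hilbert spaces which satisfies $|\varphi|\leq C(|Q\varphi|+|S\varphi|)$, with $S$
compact, has closed range and finite-dimensional kernel, and the index is
constant along norm-continuous paths of such operators \cite[Section 19.1]{Ho}.

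\begin{proposition}\label{deform}
Let $(\omega_t,v_t)$, $0\leq t\leq1$, be a path of regular pairs, continuous for
the uniform norm. Assume that $v_0=is_0$ for a constant $s_0>\sup|\omega_0|$,
that $\omega_1$ is the pull-back of an element of $\cZ$, and that $v_1$ is real.
Then $\D-v_1$ is injective.
\end{proposition}

\begin{proof}
{\it Step 1: reduction to rational periods.} The elements of $\cZ$ with periods
in $2\pi\Z$ are the forms $df$, with $f:\Omega\to\R/2\pi\Z$ smooth. Choose such
forms $\eta_1,\dots,\eta_m$ representing a basis of $H^1(\Omega,\R)$. Every
$\eta\in\cZ$ can be written as $\sum_j\tau_j\eta_j+df$ with $\tau_j\in[0,1]$.

For a regular pair $(\omega,v)$, consider the best constant $\kappa$ in
\begin{equation}\label{uniform}
\big\|\big(\D\pm c(\omega)+ic(\eta)-v\big)\varphi\big\|\geq\kappa\|\varphi\|.
\end{equation}
It is positive by ellipticity, and Lipschitz in $(\omega,\eta,v)$ for the uniform
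norm. Conjugation by $e^{if}$ shows that it is unchanged when $df$ is added to
$\eta$. As $[0,1]^m$ is compact, (\ref{uniform}) holds with a single $\kappa>0$
for all $\eta\in\cZ$. In particular, regularity is an open condition. Rational
classes are dense in $H^1(\Omega,\R)$, so after extending the path by a short
segment, keeping $v_1$ fixed, we may assume that
\[
\omega_1=a\,df,\qquad a>0,\quad f:\Omega\to\R/2\pi\Z.
\]

{\it Step 2: the cyclic cover.} Lift all the data to the complete, possibly
disconnected, surface
\[
\wS=\{(p,x)\in\Sigma\times\R\ :\ x\equiv f(p)\bmod2\pi\}.
\]
On $\wS$ the function $x$ is proper and $dx=df$. For a compactly supported spinor
field $\varphi$ on $\wS$ and $\tau\in[0,1]$, define a spinor field on $\Sigma$ by
\[
\varphi_\tau(p)=\sum_{x\equiv f(p)}e^{-i\tau x}\varphi(p,x).
\]
Then $(\D\varphi)_\tau=(\D+i\tau c(df))\varphi_\tau$, and
$\int_0^1\|\varphi_\tau\|^2d\tau=\|\varphi\|^2$ by Parseval's identity. Applying
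(\ref{uniform}) to $\varphi_\tau$ with $\eta=\tau\,df$, squaring and integrating
in $\tau$, we find for each $t$ a constant $\kappa_t>0$ with
\begin{equation}\label{cover}
\big\|\big(\D\pm c(\omega_t)-v_t\big)\varphi\big\|\geq\kappa_t\|\varphi\|
\qquad\text{on }\wS.
\end{equation}
By density, this holds for all $\varphi\in H^1(\wS)$.

{\it Step 3: an operator of index zero.} Fix a smooth $\rho:\R\to[-1,1]$ with
$\rho(x)=\pm1$ for $\pm x\geq1$, and set
\[
Q_t=\D+\rho(x)c(\omega_t)-v_t:H^1(\wS)\longrightarrow L^2(\wS).
\]
Split $\varphi$ by a partition of unity in $x$ subordinate to $\{x<-1\}$,
$\{|x|<2\}$, $\{x>1\}$, and apply (\ref{cover}) to the two outer pieces. Since
$Q_t-\D$ is bounded on $L^2$, this gives
\[
\|\varphi\|_{H^1}\leq
C_t\big(\|Q_t\varphi\|+\|\varphi\|_{L^2(\{|x|\leq2\})}\big).
\]
The restriction $H^1\to L^2(\{|x|\leq2\})$ is compact by Rellich's theorem. So
$Q_t$ has closed range, and its index is independent of $t$. Now $\D-is_0$ has an
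inverse of norm at most $1/s_0$ on $L^2$, and $s_0>\sup|\omega_0|$, so $Q_0$ is
invertible. Hence $Q_1$ has index zero.

{\it Step 4: conclusion.} Let $u(x)=a\int_0^x\rho$. Then $du=\rho\,\omega_1$ and
$u-a|x|$ is bounded. If $\zeta\in L^2$ is orthogonal to the range of $Q_1$, then
$(\D-c(du)-v_1)\zeta=0$ weakly, and so $\zeta\in H^1$. The function $e^{-ax-u}$
is bounded with bounded gradient. Thus $e^{-ax-u}\zeta\in H^1$, and
\[
\big(\D+c(\omega_1)-v_1\big)\big(e^{-ax-u}\zeta\big)
=e^{-ax-u}\big(\D-c(du)-v_1\big)\zeta=0.
\]
By (\ref{cover}), $\zeta=0$. So $Q_1$ is onto and, having index zero, it is
injective. If now $\D\varphi=v_1\varphi$ on $\Sigma$, the lift of $\varphi$ is
bounded, so $e^{-u}\varphi$ lies in $H^1(\wS)$ and satisfies
$Q_1(e^{-u}\varphi)=0$. Therefore $\varphi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof-main}

The operator $h^{-1}\D$ is elliptic and self-adjoint for the measure
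$h\,d\Sigma$. We claim that {\it if it has an eigenvalue $\lambda$ with
$|\lambda|\leq\frac12$, then $|\lambda|=\frac12$ and the data are rigid.}

Since $\eps$ anticommutes with $h^{-1}\D$, we may take $\lambda\geq0$. Choose
$\beta,\vartheta$ as in Lemma \ref{hodge} and $s_0>\sup|\alpha|$. If the claim
were false, Proposition \ref{twisted} would show that all the pairs
\[
(\alpha,is),\quad s_0\geq s\geq0,\qquad\text{and}\qquad
(\alpha+t\,{*\vartheta},\,t\lambda h),\quad0\leq t\leq1,
\]
are regular. They form a path from $(\alpha,is_0)$ to $(\beta,\lambda h)$. By
Proposition \ref{deform}, $\D-\lambda h$ would be injective, a contradiction.
This proves the claim.

Expand $\varphi=\sum_ja_j\varphi_j$ in an $L^2(h\,d\Sigma)$-orthonormal basis of
eigenspinors of $h^{-1}\D$, with eigenvalues $\lambda_j$. The left-hand side of
(\ref{main-ineq}) equals
\begin{equation}\label{expansion}
\sum_j\Big(\lambda_j^2-\frac14\Big)|a_j|^2,
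\end{equation}
and by the claim every term is non-negative. If the sum vanishes and
$\varphi\neq0$, then $|\lambda_j|=\frac12$ for some $j$, and the data are rigid.
\qed

\subsection{Proof of Theorem \ref{liu-yau}}

Restrict a parallel spinor of length one on $\R^3$ to the immersed surface. The
immersion being isometric and isospin, we obtain $\varphi\in\Gamma(\sm\Sigma)$
with $|\varphi|=1$, and formula (\ref{extrinsic}) in $\R^3$ gives
$\D\varphi=\frac12H_0\varphi$. For this spinor, (\ref{main-ineq}) is
(\ref{ly-ineq}).

If equality holds, the data are rigid by Theorem \ref{main}, and
(\ref{expansion}) shows that $(h^{-1}\D)^2\varphi=\frac14\varphi$. With
$q=H_0/(2h)$, this equation reads
\[
q^2\varphi+h^{-1}c(dq)\varphi=\tfrac14\varphi.
\]
Since $c(dq)$ is skew-Hermitian, the real part of the product with $\varphi$
gives $q^2=\frac14$. As $\Sigma$ is connected, $H_0=h$ everywhere, after
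reversing the Euclidean normal if necessary. \qed


\end{document}
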